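# Diameters of random circulant graphs from two symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marklof and Strömbergsson proved that the rescaled diameter of a random circulant graph converges in distribution to the covering radius of a random lattice. We give a short, elementary proof of the full theorem, including the equidistribution statement on which it rests. The lattice of relations among the generators is unchanged when the generators are multiplied by a unit. It changes by an explicit linear map when a generator is exchanged with the modulus. These two symmetries force every limit law of the lattice to be $\mathrm{SL}_k(\mathbb R)$-invariant.

## 1. Introduction

Fix $k\ge2$. Vectors are rows. Put
$$\mathcal P=\{(a,n)\in\mathbb Z^k\times\mathbb Z_{>0}:\ \gcd(a_1,\dots,a_k,n)=1\}.$$
Let $(a,n)\in\mathcal P$ and $\ell\in\mathbb R_{>0}^k$. The circulant digraph $C_n^+(\ell,a)$ has vertex set $\mathbb Z/n\mathbb Z$, with an arc of length $\ell_i$ from $j$ to $j+a_i$ for all $i,j$. In the circulant graph $C_n(\ell,a)$, these arcs may be traversed in both directions.

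Let $X$ be the space of lattices of covolume one in $\mathbb R^k$, and let $\mu$ be its unique $\mathrm{SL}_k(\mathbb R)$-invariant Borel probability measure. The covering radius of a convex body $K$ with respect to a lattice $L$ is
$$\rho(K,L)=\inf\{r>0:\ rK+L=\mathbb R^k\}.$$
The two bodies that occur are
$$\Delta=\Big\{x\in\mathbb R_{\ge0}^k:\sum x_i\le1\Big\},\qquad \mathfrak P=\Big\{x\in\mathbb R^k:\sum|x_i|\le1\Big\}.$$

Let $D\subset\mathbb R_{>0}^{k+1}$ be any bounded set with nonempty interior and boundary of Lebesgue measure zero.

**Theorem 1** (Marklof–Strömbergsson). *Fix $\ell\in\mathbb R^k_{>0}$ and choose $(a,n)$ uniformly from $\mathcal P\cap TD$. As $T\to\infty$,*
$$\frac{\operatorname{diam}C_n^+(\ell,a)}{(n\ell_1\cdots\ell_k)^{1/k}}\xrightarrow{\ d\ }\rho(\Delta,L),\qquad
\frac{\operatorname{diam}C_n(\ell,a)}{(n\ell_1\cdots\ell_k)^{1/k}}\xrightarrow{\ d\ }\rho(\mathfrak P,L),$$
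*where $L$ has law $\mu$.*

This contains Theorems 1 and 2 of [MS]. There $D$ is also required to lie in $\{a_1<\dots<a_k<n\}$, with $a_k\le n/2$ in the undirected case. We do not need these restrictions.

For $v=(a,n)\in\mathcal P$, define
$$\Lambda_v=\{m\in\mathbb Z^k:\ m\cdot a\equiv0\pmod n\},\qquad L_v=n^{-1/k}\Lambda_v.$$
The lattice $\Lambda_v$ is the kernel of a surjection $\mathbb Z^k\to\mathbb Z/n\mathbb Z$, so $L_v\in X$. The difficulty of Theorem 1 lies in the following statement (cf. [MS, Theorem 3]).

**Theorem 2.** *If $v$ is uniform in $\mathcal P\cap TD$, then the law of $L_v$ converges weakly to $\mu$ as $T\to\infty$.*

### Earlier proofs

The existence of a limit law for the diameter was conjectured by Amir and Gurel-Gurevich [AG]. The approaches known to me are the following.

- **Mixing.** In [MS], the equidistribution of $L_v$ is deduced from Marklof's theorem on Farey points on horospheres [M]. That theorem is derived from mixing of a diagonal flow on $\mathrm{SL}_{k+1}(\mathbb Z)\backslash\mathrm{SL}_{k+1}(\mathbb R)$, by a thickening argument and a volume computation. Li [L] made it effective.
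- **Hecke points and measure classification.** Shapira and Zuck [SZ] proved the limit law without averaging over $n$. For uniformly chosen generators they quote the equidistribution of Hecke points [COU, EO, GM]. For restricted generators they quote [EMSS], which uses measure classification. El-Baz, Huang and Lee [EHL] obtained a rate from [COU] and Weil's bound for Kloosterman sums.
- **Continued fractions.** Ustinov [U] treated the directed case for $k=2$, using continued fractions and Kloosterman sums.
- **Counting sublattices.** Schmidt [S1, S2] proved closely related equidistribution theorems through asymptotic counts of sublattices with prescribed shape. Horesh and Karasik [HK] refined such counts using the Gorodnik–Nevo method.

### What is new

The contribution of this paper is the proof of Theorem 2. It shows directly that every limit law is invariant under the elementary matrices, in two steps.

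1. Multiplying $a$ by a unit modulo $n$ does not change $L_v$. By Parseval's identity, any joint limit of $(v/T,L_v)$ is therefore Lebesgue measure in the variable $a$. In particular, it is invariant under shears of $a$ that leave the lattice fixed.
2. The joint limit is also invariant under exchanging $n$ with $a_1$. Conjugating a shear of $a$ by this exchange produces a shear of the lattice.

A short union bound then rules out escape of mass.

The proof uses no ergodicity, mixing, spectral gap, measure rigidity or Kloosterman sums. It needs no reduction theory, no asymptotic count of sublattices and no formula for Haar measure. Unlike some of the works above, it gives no rate of convergence, and it keeps the average over $n$ that is part of Theorem 1.

Each symmetry is familiar on its own. Multiplication by units is used in [ELS] and [EHL], alongside dynamical or spectral input. The symmetry between modulus and generators is familiar from the Frobenius problem [K, M]. To my knowledge, the observation that the two together imply equidistribution is new. The passage from lattices to diameters follows the idea of [DF, MS] and is reproved in Section 3.

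### Standard facts used

Write $|\cdot|$ for the maximum norm. Besides basic Fourier analysis and weak convergence of measures, we use the following textbook facts.

- **Mahler's criterion.** For $\varepsilon>0$, the lattices in $X$ with no nonzero vector of norm less than $\varepsilon$ form a compact set.
- **Density of primitive vectors.** By Möbius inversion,
$$\#(\mathcal P\cap TD)\sim\kappa T^{k+1},\qquad \kappa=\operatorname{vol}(D)/\zeta(k+1)>0.\tag{1}$$
- The elementary matrices generate $\mathrm{SL}_k(\mathbb R)$.
- Euler's function $\varphi(n)$ tends to infinity with $n$.

## 2. Proof of Theorem 2

We write points of $\mathbb R^{k+1}$ as $v=(a,n)$ whether or not they are integral. On $\mathbb R^{k+1}\times X$, consider the measures
$$\lambda_T=T^{-k-1}\sum_{v\in\mathcal P}\delta_{(v/T,\,L_v)}.$$
For every bounded open box $Q\subset\mathbb R^{k+1}$ we have $\lambda_T(Q\times X)\le\operatorname{vol}(Q)+o(1)$. Hence every sequence $T\to\infty$ has a subsequence along which $\lambda_T$ converges vaguely, that is, against continuous functions of compact support.

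Let $\lambda$ be any such limit. It satisfies $\lambda(Q\times X)\le\operatorname{vol}(Q)$ for all open boxes $Q$. Covering $\partial D$ by boxes of small total volume gives
$$\lambda(\partial D\times X)=0.\tag{2}$$

### Multiplying by units

**Lemma 1.** *The measure $\lambda$ is the product of Lebesgue measure in $a$ and a Radon measure $\eta$ in $(n,L)$.*

*Proof.* Let $\psi\in C_c^\infty(\mathbb R^k)$ have integral zero. Let $f\in C_c(\mathbb R\times X)$ be supported in $[-C,C]\times X$, with $|f|\le1$. We first show that $\lambda(\psi\otimes f)=0$.

Fix $T$ and an integer $1\le n\le CT$. For $a\in\mathbb Z^k$, put $F(a)=f(n/T,L_{(a,n)})$ if $(a,n)\in\mathcal P$, and $F(a)=0$ otherwise. Then $F$ is periodic modulo $n$, and $F(ua)=F(a)$ for every unit $u$ modulo $n$. So the Fourier coefficients
$$c(h)=n^{-k}\sum_{a\bmod n}F(a)\,e^{2\pi i\,h\cdot a/n}\qquad(h\in\mathbb Z^k)$$
satisfy $c(uh)=c(h)$.

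Suppose $h\neq0$, say $h_j\ne0$. A congruence $uh_j\equiv b\pmod n$ has at most $\gcd(h_j,n)\le|h|$ solutions $u$ modulo $n$. Thus the map $u\mapsto uh\bmod n$ is at most $|h|$-to-one, and Parseval's identity gives
$$\varphi(n)\,|c(h)|^2=\sum_u|c(uh)|^2\le|h|\sum_{h'\bmod n}|c(h')|^2\le|h|.\tag{3}$$

Let $\hat\psi(\xi)=\int\psi(x)e^{-2\pi i\,\xi\cdot x}\,dx$. Poisson summation on each residue class modulo $n$ gives
$$T^{-k}\sum_{a\in\mathbb Z^k}\psi(a/T)F(a)=\sum_{h\in\mathbb Z^k}c(h)\,\hat\psi(Th/n).$$
Here $\hat\psi(0)=0$. For $h\ne0$ we have $\hat\psi(Th/n)=O(|h|^{-k-1})$, because $T/n\ge1/C$. By (3), the right side is $O(\varphi(n)^{-1/2})$, with a constant depending only on $\psi$ and $C$. Summing over $n$,
$$\lambda_T(\psi\otimes f)=O\Big(\frac1T\sum_{n\le CT}\varphi(n)^{-1/2}\Big)\longrightarrow0.$$
This proves $\lambda(\psi\otimes f)=0$.

Now fix a nonnegative $\psi_0\in C_c^\infty(\mathbb R^k)$ of integral one, and define $\eta(f)=\lambda(\psi_0\otimes f)$. For arbitrary $\psi\in C_c^\infty(\mathbb R^k)$, apply the above to $\psi-(\int\psi)\psi_0$. We obtain $\lambda(\psi\otimes f)=(\int\psi)\,\eta(f)$, and these test functions determine $\lambda$. ∎

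### Exchanging the modulus with a generator

**Lemma 2.** *The restriction of $\lambda$ to $\mathbb R_{>0}^{k+1}\times X$ is invariant under $(v,L)\mapsto(v,Lg)$ for every $g\in\mathrm{SL}_k(\mathbb R)$.*

*Proof.* We work on the open set $\Omega=\{v:\ a_1>0,\ n>0\}\times X$. For $v=(a_1,a_2,\dots,a_k,n)$, put $v^*=(n,a_2,\dots,a_k,a_1)$. Consider the equation
$$m_0n+m_1a_1+m_2a_2+\dots+m_ka_k=0.\tag{4}$$
Solving it for $m_0$ defines a linear map of $\mathbb R^k$,
$$M_v:\ (m_1,m_2,\dots,m_k)\longmapsto(m_0,m_2,\dots,m_k).$$
Solving it for $m_1$ instead shows that $M_v^{-1}=M_{v^*}$. Write $[\Lambda]$ for a lattice $\Lambda$ rescaled to covolume one. Then
$$J(v,L)=(v^*,[LM_v])$$
is a continuous involution of $\Omega$.

Suppose that $v\in\mathcal P$ and $a_1>0$. Deleting $m_0$ from the integer solutions of (4) gives $\Lambda_v$, while deleting $m_1$ gives $\Lambda_{v^*}$. Hence $\Lambda_vM_v=\Lambda_{v^*}$. Since $M_{v/T}=M_v$, it follows that
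$$J(v/T,L_v)=(v^*/T,L_{v^*}).$$
So $J$ permutes the atoms of $\lambda_T$ in $\Omega$. Passing to the limit against functions in $C_c(\Omega)$, we see that $J$ preserves $\lambda|_\Omega$.

Fix $t\in\mathbb R$, and let $e_2$ be the second basis vector. Define
$$A(v,L)=(v+tn\,e_2,\,L),\qquad B(v,L)=(v+ta_1e_2,\,L).$$
Each map translates $a_2$ by an amount depending only on the other variables. By Lemma 1 and Fubini's theorem, both preserve $\lambda|_\Omega$.

Put $w=v+ta_1e_2$. The last coordinate of $v^*$ is $a_1$, so
$$(v,L)\ \overset{J}{\longmapsto}\ (v^*,[LM_v])\ \overset{A}{\longmapsto}\ (w^*,[LM_v])\ \overset{J}{\longmapsto}\ (w,[LM_vM_w^{-1}])\ \overset{B^{-1}}{\longmapsto}\ (v,[LM_vM_w^{-1}]).$$
Let $g_t$ be the elementary matrix with $mg_t=(m_1-tm_2,m_2,\dots,m_k)$. The identity
$$(m_1-tm_2)a_1+m_2(a_2+ta_1)=m_1a_1+m_2a_2$$
says that $g_tM_w=M_v$. The composite map above is therefore
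$$B^{-1}JAJ:\ (v,L)\longmapsto(v,Lg_t).$$

This map preserves $\lambda|_\Omega$ and fixes $v$. It therefore preserves the restriction of $\lambda$ to $\mathbb R_{>0}^{k+1}\times X\subset\Omega$. The same argument applies with any ordered pair of distinct indices from $\{1,\dots,k\}$ in place of $(1,2)$. This gives invariance under all elementary matrices, and these generate $\mathrm{SL}_k(\mathbb R)$. ∎

### No escape of mass

**Lemma 3.** *The number of $v\in\mathcal P\cap(0,T]^{k+1}$ for which $L_v$ has a nonzero vector of norm less than $\varepsilon$ is at most $\zeta(k)(6\varepsilon)^kT^{k+1}$.*

*Proof.* Fix $n\le T$. If $v=(a,n)$ is counted, then $m\cdot a\equiv0\pmod n$ for some $m\in\mathbb Z^k$ with $0<|m|<\varepsilon n^{1/k}$.

For any $r>0$, at most $(3r)^k$ nonzero integer vectors have norm at most $r$. So, for each $d\mid n$, at most $(3\varepsilon)^kn/d^k$ of the possible vectors $m$ have $\gcd(m_1,\dots,m_k,n)=d$.

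For each such $m$, the congruence holds for a fraction $d/n$ of the residue classes $a\bmod n$. Since $n\lceil T/n\rceil\le 2T$, it has at most $(2T)^kd/n$ solutions $a\in(0,T]^k$. The total count is therefore at most
$$(6\varepsilon T)^k\sum_{n\le T}\sum_{d\mid n}d^{1-k}\le(6\varepsilon T)^k\sum_{d\ge1}\frac Td\,d^{1-k}=\zeta(k)(6\varepsilon)^kT^{k+1}.\qquad∎$$

### Conclusion

After rescaling $T$, we may assume that $D\subset(0,1]^{k+1}$. Let $\mu_T$ be the law of $L_v$ for $v$ uniform in $\mathcal P\cap TD$. By Lemma 3, (1) and Mahler's criterion, the measures $\mu_T$ are tight for large $T$.

Given any sequence $T\to\infty$, pass to a subsequence along which $\mu_T$ converges weakly to a probability measure $\nu$, and $\lambda_T$ converges vaguely to some $\lambda$. For $f\in C_c(X)$, (1) and (2) give
$$\kappa\,\nu(f)=\lim\lambda_T(\mathbf 1_D\otimes f)=\lambda(\mathbf 1_{D^\circ}\otimes f),$$
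where $D^\circ$ is the interior of $D$. By Lemma 2, $\nu$ is $\mathrm{SL}_k(\mathbb R)$-invariant, so $\nu=\mu$. The sequence was arbitrary, and Theorem 2 follows. ∎

## 3. Proof of Theorem 1

Take $K=\Delta$ in the directed case and $K=\mathfrak P$ in the undirected case. Let $R_v$ be the diameter of the corresponding graph, and put
$$H=\operatorname{diag}(\ell_1,\dots,\ell_k),\qquad K'=KH^{-1},\qquad s=\ell_1+\dots+\ell_k.$$

**The diameter is a covering radius, up to a bounded error.** Walks of length at most $r$ from $0$ reach exactly the residues $m\cdot a$ with $m\in\mathbb Z^k\cap rK'$. The graph is vertex-transitive, and $m\mapsto m\cdot a$ identifies $\mathbb Z^k/\Lambda_v$ with its vertex set. Hence
$$R_v\le r\iff\mathbb Z^k\subset rK'+\Lambda_v.$$
In particular $R_v\le\rho(K',\Lambda_v)$. Conversely, $[0,1]^k\subset sK'$ and $K'$ is convex, so
$$\mathbb R^k=\mathbb Z^k+[0,1]^k\subset(R_v+s)K'+\Lambda_v.$$
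Thus $\rho(K',\Lambda_v)\le R_v+s$.

Let $g_\ell=(\ell_1\cdots\ell_k)^{-1/k}H\in\mathrm{SL}_k(\mathbb R)$. Then
$$\rho(K',\Lambda_v)=\rho(K,\Lambda_vH)=(n\ell_1\cdots\ell_k)^{1/k}\rho(K,L_vg_\ell),$$
and therefore
$$0\le\rho(K,L_vg_\ell)-\frac{R_v}{(n\ell_1\cdots\ell_k)^{1/k}}\le\frac{s}{(n\ell_1\cdots\ell_k)^{1/k}}.\tag{5}$$

**The covering radius is continuous on $X$.** Translating $K$ does not change $\rho(K,\cdot)$, so for this step we may assume that $0$ is interior to $K$. Given $\varepsilon>0$, every $g$ close enough to the identity satisfies
$$(1+\varepsilon)^{-1}K\subset Kg^{-1}\subset(1+\varepsilon)K.$$
Then $\rho(K,Lg)=\rho(Kg^{-1},L)$ is within a factor $1+\varepsilon$ of $\rho(K,L)$.

**Passing to the limit.** By Theorem 2 and the invariance of $\mu$, the law of $L_vg_\ell$ converges to $\mu$. By continuity, $\rho(K,L_vg_\ell)$ converges in distribution to $\rho(K,L)$.

For each fixed $N$, only $O(T^k)$ points of $\mathcal P\cap TD$ have $n\le N$. By (1), the right side of (5) therefore tends to zero in probability. Both assertions of Theorem 1 follow. ∎
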